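\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][PROOF]{\par\medskip\noindent #1\par\nopagebreak}{\ $\blacksquare$\par\medskip}

\begin{document}

\noindent{\bf CHOREOGRAPHIES OF PRESCRIBED ENERGY FOR ANY NUMBER OF IDENTICAL
VORTICES ON A PLANE AND A SPHERE}\footnote{Keywords and phrases: point vortices,
choreographies, minimax principle, contact type.

Mathematics Subject Classification: 76B47, 37J46, 37N10.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that $n\ge3$ identical point vortices on a plane have a non-rigid simple
relative choreography at every energy between those of the Thomson polygon and the
collinear configuration, with at most finitely many exceptions. This range was known
for three and four vortices. For composite $n$ the range extends to infinity, while
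for prime $n$ the period of a choreography must tend to infinity with the energy. We
also obtain absolute choreographies far from the polygon, and relative choreographies
with a prescribed moment on a sphere.
\end{abstract}

\section{Equations and integrals for identical vortices on a plane}

Let $z=(z_1,\dots,z_n)\in\mathbb C^n$, $n\ge3$, be the positions of vortices of unit
intensity. They move according to $\dot z=-i\nabla\mathcal H$, that is,
\begin{equation}\label{eq}
\dot z_j=\frac{i}{2\pi}\sum_{k\ne j}\frac1{\bar z_j-\bar z_k},\qquad
\mathcal H=-\frac1{4\pi}\sum_{j<k}\ln M_{jk},\qquad M_{jk}=|z_j-z_k|^2 .
\end{equation}
The center of vorticity is at rest, and we place it at the origin. Then
$I=|z|^2=\frac1n\sum_{j<k}M_{jk}$ is another integral. By the \emph{energy} we
always mean the combination
\begin{equation}\label{E}
E=\frac{4\pi}{N}\mathcal H+\ln I,\qquad N=\frac{n(n-1)}2,
\end{equation}
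which depends only on the ratios of the mutual distances.

\section{Equations and integrals for identical vortices on $\mathbb S^2$}

On the unit sphere the Hamiltonian is again given by \eqref{eq}, where $M_{jk}$ are
the squared chordal distances (Bogomolov, 1977 \cite{Bog}). The sum $F$ of the
radius-vectors is conserved, and its length $\mu$ is called the moment. We have
$I=\frac1n\sum_{j<k}M_{jk}=(n^2-\mu^2)/n$, and we define $E$ by \eqref{E}.

The coordinates $\zeta_j=2\sin(\theta_j/2)e^{i\varphi_j}$ preserve area and cover
everything except the south pole. In them the equations read
$\dot\zeta=-i\nabla\mathcal H$, and
\begin{equation}\label{F}
F_3=n-\tfrac12|\zeta|^2,\qquad F_1+iF_2=\sum_j\zeta_j\sqrt{1-|\zeta_j|^2/4}.
\end{equation}
The bracket $\{F_1,F_2\}$ is a nonzero constant multiple of $F_3$.

\section{Reduction of the planar system}

Put $V=\{w\in\mathbb C^n:\sum w_j=0\}$ and
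$(\xi,\eta)=\mathop{\rm Re}\sum\bar\xi_j\eta_j$. Let $S$ be the unit sphere of $V$.
The reduced phase space is $P(V)\cong\mathbb{CP}^{n-2}$ with the collisions removed.
We treat functions on $P(V)$ as functions on $V\setminus\{0\}$, and tangent vectors at
$[w]$, $w\in S$, as vectors orthogonal to $\mathbb Cw$. The form
$\lambda(\xi)=(i\xi,w)$ on $S$ has differential $\omega(\xi,\eta)=2(\xi,i\eta)$,
which is the symplectic form of $P(V)$. A function $G$ generates the field
$$
X_G=\tfrac i2\nabla G,\qquad \omega(X_G,\cdot)=dG .
$$
The energy \eqref{E} is the function
$$
h(w)=\ln|w|^2-\frac1N\ln|\Delta(w)|^2,\qquad \Delta(w)=\prod_{j<k}(w_j-w_k),
$$
with $h=+\infty$ at collisions. Write $X=X_{-h}$. On $S$ we have
\begin{equation}\label{X}
X=-iw+\frac iN\,b,\qquad b_j=\sum_{k\ne j}\frac1{\bar w_j-\bar w_k}.
\end{equation}
Hence the solutions of \eqref{eq} are
\begin{equation}\label{zu}
z(t)=\sqrt I\,e^{i\Omega t}u(\Omega t),\qquad \Omega=\frac N{2\pi I},\qquad
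\dot u=X(u),\quad u\in S .
\end{equation}

The first proposition is a form of the standard fact that $h$ is a K\"ahler potential
on the complement of the divisor $\Delta=0$.

\begin{proposition}\label{contact}
On the collision-free part of $P(V)$ the form $\alpha=(X,\cdot)$ satisfies
$d\alpha=\omega$. The flow $\phi^\tau$ of the field $Z=\frac14\nabla h$ multiplies
$\alpha$ and $\omega$ by $e^\tau$, and $\omega(Z,\cdot)=\alpha$.
\end{proposition}

\begin{pf}
By \eqref{X}, on $S$ we have $\alpha=\lambda+\frac1N\,d\arg\Delta$, so
$d\alpha=\omega$. Since $Z=\frac i2X$, we get $\omega(Z,\cdot)=\alpha$ and
$\alpha(Z)=0$. Cartan's formula gives $L_Z\alpha=\alpha$.
\end{pf}

We also need the familiar behavior of clusters (cf.\ \cite{MP}).

\begin{proposition}\label{coll}
Let collision-free points $w^m\in S$ tend to a point $w$ with $\Delta(w)=0$. Then

$1^\circ$ $|X(w^m)|\to\infty$;

$2^\circ$ the trajectories of $X$ issuing from $w^m$ converge, uniformly on bounded
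time intervals, to a continuous curve along which two coordinates coincide if and only
if they coincide in $w$.
\end{proposition}

\begin{pf}
Divide the indices into groups $C$ with equal coordinates in $w$. If $|C|\ge2$ and
$j_0\in C$, then
$$
\sum_{j\in C}(w^m_j-w^m_{j_0})\,\overline{b_j(w^m)}\to\tfrac12|C|(|C|-1).
$$
The first factors tend to zero, which proves $1^\circ$.

Let $y_C(t)$ be the motion of vortices of intensities $|C|$ starting from the limit
positions. The intensities are positive, so the energy and moment integrals keep the
$y_C$ apart. For a solution of \eqref{eq} put
$R=\sum_C\sum_{j\in C}|z_j-y_C|^2$. The interaction of $j,k\in C$ contributes to
$\dot R$ a multiple of $(z_j-z_k,i(z_j-z_k))=0$. The interactions of different groups
are Lipschitz while $R$ is small. Thus $|\dot R|\le{\rm const}\cdot R$, and Gronwall's
inequality gives $2^\circ$.
\end{pf}

\section{Absolute motion and the cyclic shift}

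A solution is a \emph{simple relative choreography} if, in some uniformly rotating
frame, all the vortices run along one closed curve with equal time lags. It is
\emph{absolute} if the frame can be taken at rest, and \emph{rigid} if the mutual
distances are constant.

Let $\sigma w=(w_2,\dots,w_n,w_1)$. We call a trajectory $u(t)\in S$ of a
$\sigma$-invariant field a \emph{choreographic orbit with lag} $T>0$ if
\begin{equation}\label{chor}
u(T)=e^{i\theta}\sigma u(0)\quad\mbox{for some }\theta\in\mathbb R .
\end{equation}
By uniqueness, $u(t+T)=e^{i\theta}\sigma u(t)$ for all $t$.

\begin{proposition}\label{abs}
$1^\circ$ The solution \eqref{zu} is a simple relative choreography if and only if,
after renumbering the vortices, $u$ is a choreographic orbit. Its period is
$nT/\Omega$.

$2^\circ$ Put $\Theta=\theta+T$. If $\Theta=2\pi l/m$, where $m\ge1$ is coprime to
$n$, then the choreography is absolute.

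$3^\circ$ Along any smooth family of choreographic orbits of $X$,
\begin{equation}\label{var}
d\Theta=e^{-h}\,d(Te^h).
\end{equation}
\end{proposition}

\begin{pf}
Condition \eqref{chor} is equivalent to $z(t+T/\Omega)=e^{i\Theta}\sigma z(t)$. In
the frame rotating with velocity $\Theta\Omega/T$ it becomes
$z_j(t+T/\Omega)=z_{j+1}(t)$. This gives $1^\circ$. In case $2^\circ$ we have
$z(t+mT/\Omega)=\sigma^mz(t)$, and $\sigma^m$ is a cycle of length $n$.

Let a prime denote the derivative along a family. Since $\lambda(X)=0$, we have
$\frac d{dt}\lambda(u')=\omega(X,u')=-h'$. Differentiating \eqref{chor} and using
$\lambda(iu)=-1$, we find $\lambda(u'(T))-\lambda(u'(0))=-\theta'$. Hence
$\theta'=Th'$, which is \eqref{var}.
\end{pf}

The fixed points of $\sigma$ in $P(V)$ are the $n-1$ points $[p_k]$, where
$$
(p_k)_j=n^{-1/2}e^{-2\pi ijk/n},\qquad \sigma p_k=e^{-2\pi ik/n}p_k,\qquad n\nmid k .
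$$
A choreographic orbit of $X$ is rigid only if $[u]$ is constant, and then $[u]$ is one
of these points.

For a divisor $q\ge2$ of $n$ put $K_q=\{k\in\mathbb Z:k\equiv1\bmod q\}$, and put
$K_1=\{k\in\mathbb Z:n\nmid k\}$. Let $V_q$ be the span of the $p_k$, $k\in K_q$.
Then $V_1=V$, and for $q\ge2$ the space $V_q$ consists of the configurations with
$w_{j+n/q}=e^{-2\pi i/q}w_j$. In particular, $V_2$ consists of centrosymmetric
configurations. Each $V_q$ is the fixed space of a unitary symmetry of $h$, so $X$ and
$Z$ are tangent to it.

\section{Thomson and collinear configurations}

The critical points of $h$ are the stationary (rigidly rotating) configurations. They
are critical points of the polynomial $|\Delta|^2$ on $S$, so by the semialgebraic Sard
theorem their energies form a \emph{finite} set $\mathcal E_n$. Two of these energies
matter here.

\begin{enumerate}
\item If $\gcd(k,n)=1$, then $p_k$ is a regular polygon (Thomson configuration). For
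the polygon of unit radius $I=n$ and $|\Delta|^2=n^n$, so its energy is
$$
E_T=\frac{n-3}{n-1}\ln n .
$$
If $\gcd(k,n)>1$, then $p_k$ has collisions. Such $p_k$ exist exactly when $n$ is
composite.

\item Among real $w$ with $|w|^2=n(n-1)$, the maximum of $|\Delta|^2$ equals
$\prod_{k=1}^nk^k$. It is attained at the scaled zeros of the Hermite polynomial
(Stieltjes, Schur; see \cite[\S\S\,6.7, 6.71]{Sz}), which form the collinear stationary
configuration. Therefore
\begin{equation}\label{EC}
h\ge E_C\ \mbox{ at all real }w,\qquad
E_C=E_T+\frac1N\sum_{k=1}^{n-1}k\ln\frac{n-1}k .
\end{equation}
The difference $E_C-E_T$ is positive and tends to $1/2$ as $n\to\infty$.
\end{enumerate}

\section{Relative choreographies}

For three vortices, and for four vortices forming a parallelogram, the motions with
$E_T<E<E_C$ are simple relative choreographies (Borisov, Mamaev and Kilin, 2004
\cite{BMK1}, 2005 \cite{BMK2}).\footnote{The numerical bounds printed in these papers
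differ from the values above, which are $(0,\frac13\ln2)$ for $n=3$ and
$(\frac23\ln2,\frac16\ln108)$ for $n=4$. We follow the remark after Theorem 2 of
\cite{BMK1}, which identifies the bounds with the Thomson and collinear energies.}
The proofs rely on having only one degree of freedom. The same authors found a second
four-vortex family near the square.

For general $n$, periodic solutions branch off the polygon (Garc\'\i a-Azpeitia and
Ize, 2012 \cite{GI}; Carvalho and Cabral, 2014 \cite{CC}). The choreographies on these
branches were studied numerically by Calleja, Doedel and Garc\'\i a-Azpeitia (2018
\cite{CDG}). The global bifurcation alternative does not say which energies a branch
reaches. Solutions in which clusters perform choreographies were built by
superposition (Gebhard \cite{Geb}).

The closest work is that of Wang (2018 \cite{Wang}). He obtained infinitely many
non-rigid relative choreographies from symmetric holomorphic spheres joining two fixed
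points of $\sigma$, by the method of Hofer and Viterbo \cite{HV}. This method finds
orbits near a level separating the two points, not necessarily on it. For prime $n$ all
fixed points in $P(V)$ have the same energy, so no level separates them.

Case (b) below sharpens Wang's approach to prescribed energies. Case (a) rests on a
different observation: the second fixed point can be replaced by the whole set of
collinear configurations.

\begin{theorem}\label{t1}
Let $n\ge3$ and $E\notin\mathcal E_n$. Suppose that

{\rm(a)} $E_T<E<E_C$, or

{\rm(b)} $n$ is composite and $E>E_T$.

\noindent Then $n$ identical vortices on a plane have a non-rigid simple relative
choreography of energy $E$, and its orbit satisfies
\begin{equation}\label{bound}
\int_0^T|X(u)|^2\,dt\le\frac{2\pi}n .
\end{equation}
In case {\rm(a)} with even $n$ it can be chosen centrosymmetric. For this it suffices
to exclude the energies of centrosymmetric stationary configurations.
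\end{theorem}

\begin{remark}\rm
For $n=3$ the range (a) cannot be enlarged, since above $E_C$ one pair of vortices
stays the closest forever. For $n=4$ the stationary configurations are the square, the
equilateral triangle with its center, and the collinear one \cite{HRS}. The triangle
has energy $\frac12\ln3\in(E_T,E_C)$ and is not centrosymmetric. So four vortices have
a non-rigid simple choreography at \emph{every} energy above the minimum, except
possibly $E_C$.
\end{remark}

The distinction between prime and composite $n$ is a property of the dynamics, and not
only of the method.

\begin{theorem}\label{t2}
Let $T_*(E)$ be the infimum of the lags of all choreographic orbits of energy $E$, with
$T_*=\infty$ if there are none. As $E\to\infty$, we have $T_*(E)\to0$ if $n$ is
composite, and $T_*(E)\to\infty$ if $n$ is prime.
\end{theorem}

\begin{remark}\rm
We do not know whether the exceptional energies in Theorem~\ref{t1} can be removed, or
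whether for prime $n\ge5$ there are choreographies of arbitrarily large energy.
\end{remark}

\section{A minimax principle and the proofs}

We use Fortune's functional for Hamiltonian systems on $\mathbb{CP}^m$ \cite{For},
with a twisted boundary condition. Minimax over real projective spaces goes back in
this setting to Givental \cite{Giv}, and the rigidity of
$\mathbb{RP}^m\subset\mathbb{CP}^m$ is known from Floer theory \cite{BC,EP}. The
version we need has a direct proof.

Fix $q$ and write $K=K_q$, $W=V_q$. The curves $e_k(t)=e^{-2\pi ikt/n}p_k$, $k\in K$,
form an orthonormal basis of $L^2([0,1],W)$. They satisfy
$$
e_k(t+1)=\sigma e_k(t),\qquad i\dot e_k=\frac{2\pi k}n\,e_k .
$$
Let $L_m$ be the complex span of the $e_k$ with $|k|\le m$. For a continuous
$\sigma$-invariant function $G$ on $P(W)$ put
$$
\Phi_G(w)=\int_0^1\bigl[(i\dot w,w)+|w|^2G(w)\bigr]\,dt,\qquad
w\in L_m,\quad\|w\|_{L^2}=1 .
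$$
This function is even, so it is defined on the \emph{real} projective space $R_m$ of
$L_m$. For $k\in K$ and $m\ge|k|$ let $d_k=2\,\#\{l\in K:-m\le l\le k\}$. Let
$c_k^m(G)$ be the infimum of those $a$ for which the nonzero class of
$H_{d_k-1}(R_m;\mathbb Z_2)$ comes from the set $\{\Phi_G<a\}$. Finally, put
$c_k(G)=\limsup_{m\to\infty}c_k^m(G)$.

\begin{proposition}\label{mm}
$1^\circ$ The number $c_k^m(G)$ is at most the maximum of $\Phi_G$ on the unit sphere
of any real subspace of dimension $d_k$. It is at least the minimum of $\Phi_G$ on the
unit sphere of any real subspace of codimension less than $d_k$.

$2^\circ$ $c_k(0)=2\pi k/n$; $c_k(G)\le c_l(G)$ for $k<l$;
$|c_k(G)-c_k(G')|\le\max|G-G'|$.

$3^\circ$ If $G$ is smooth, then $X_G$ has a choreographic orbit $u$ with lag $1$ and
$\theta=c_k(G)-G(u)$.

$4^\circ$ If, in addition, $G$ is constant near each $[p_l]$ and all choreographic
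orbits with lag $1$ are constant in $P(W)$, then $c_k(G)=2\pi k/n+G(p_k)$.
\end{proposition}

\begin{pf}
A subspace of dimension $d_k$ carries the class. The complement of a projective
subspace of codimension $d<d_k$ retracts onto $\mathbb{RP}^{d-1}$ and does not carry
it. This proves $1^\circ$.

Applying $1^\circ$ to the spans of $\{e_l\}_{l\le k}$ and $\{e_l\}_{l\ge k}$ gives the
value of $c_k(0)$. A set carrying a nonzero homology class of $R_m$ carries all the
lower ones, as one sees by taking cap products with the generator of $H^1$. This gives
monotonicity in $k$. The Lipschitz bound follows from the definition.

Let $G$ be smooth. The function $Q=|w|^2G$ has a Lipschitz gradient, and its second
derivatives are bounded and continuous away from $0$. A nonzero $w\in L_m$ has finitely
many zeros in $[0,1]$. By dominated convergence, $\Phi_G$ is of class $C^2$ on $R_m$.

For a Morse function, the minimax value of a class of degree $d_k-1$ is attained at a
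critical point of index $d_k-1$. Approximating $\Phi_G$ in $C^2$ by Morse functions, we
obtain a critical point $w_m$ at the level $c_k^m(G)$ with
\begin{equation}\label{ind}
\mbox{index}\le d_k-1\le\mbox{index}+\mbox{nullity}.
\end{equation}
By homogeneity the Lagrange multiplier equals the critical value, so
$$
i\dot w_m+\tfrac12\Pi_m\nabla Q(w_m)=c_k^m(G)\,w_m ,
$$
where $\Pi_m$ is the orthogonal projection onto $L_m$. Hence the $w_m$ are bounded in
$H^1$. Along a subsequence, $c_k^m(G)\to c=c_k(G)$ and $w_m\to w$ uniformly, where
$$
i\dot w+\tfrac12\nabla Q(w)=cw,\qquad w(1)=\sigma w(0),\qquad \|w\|_{L^2}=1 .
$$
Since $Q$ is invariant under rotations, $|w(t)|\equiv1$. The equation becomes
$\dot w=X_G(w)-i(c-G)w$, and $G$ is constant along $w$. The curve $u=e^{i(c-G)t}w$
proves $3^\circ$.

In case $4^\circ$ the point $[w]$ is a fixed point of $\sigma$. So $w=e^{i\gamma}e_l$
for some $l\in K$, and $c=2\pi l/n+G(p_l)$. By uniform convergence, for large $m$ the
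function $\Phi_G-\Phi_0$ is constant near $w_m$. Therefore $w_m$ is a multiple of
$e_l$, with index $d_l-2$ and nullity $1$. The numbers $d_k$ and $d_l$ are even, so
\eqref{ind} forces $l=k$.
\end{pf}

\begin{proposition}\label{ex}
Let $G$ be a smooth $\sigma$-invariant function on $P(W)$, equal to $s$ near the
polygons $[p_l]$ and to $0$ near the other points $[p_l]$, $l\in K$. Suppose that

{\rm(a)} $q\le2$, $G=0$ at all real configurations, and $s>2\pi/n$, or

{\rm(b)} $K$ contains $k<l$ with $\gcd(k,n)=1<\gcd(l,n)$, and $s>2\pi(l-k)/n$.

\noindent Then $X_G$ has a choreographic orbit with lag $1$ that is not constant in
$P(W)$.
\end{proposition}

\begin{pf}
Assume the contrary, so that Proposition~\ref{mm}, $4^\circ$ applies.

In case (a) we have $K=-K$ and $\bar e_k=e_{-k}$. The curves in $L_m$ with real
coordinates form a real subspace of dimension $d_{-1}$. Both terms of $\Phi_G$ vanish
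on it. Hence $-2\pi/n+s=c_{-1}(G)\le0$, a contradiction.

In case (b) we get $2\pi k/n+s=c_k(G)\le c_l(G)=2\pi l/n$, again a contradiction.
\end{pf}

To reach an exact energy level we use the contact property, as in Viterbo's proof of
the Weinstein conjecture (see \cite{HZ}).

\begin{pf}[PROOF OF THEOREM \ref{t1}]
Take $W=V$, or $W=V_2$ for the centrosymmetric statement. In case (b) let $l$ be the
least prime divisor of $n$, and let $k=l-1$. In both cases the condition on $s$ in
Proposition~\ref{ex} is then $s>2\pi/n$.

The set $D=\{h\le E\}\subset P(W)$ is compact. Its boundary $\Sigma=\{h=E\}$ is a
regular level, and $Z$ points out of $D$ along it. Hence the map
$$
(0,1]\times\Sigma\to D,\qquad(\rho,x)\mapsto\phi^{\ln\rho}(x),
$$
is defined and is a diffeomorphism onto its image. It commutes with $\sigma$, and its
image contains no critical point of $h$.

Fix $\beta>s>2\pi/n$. Choose a smooth function $f(\rho)$ equal to $s$ near $0$ and to
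$0$ near $1$, with $-\beta<f'\le0$. Put $G=f(\rho)$ on the image, $G=s$ on the rest of
$D$, and $G=0$ outside $D$. Then $G$ is smooth and $\sigma$-invariant. The polygons are
critical points inside $D$, so $G=s$ near them. The collisions lie outside $D$. In case
(a) the real configurations also lie outside $D$, by \eqref{EC}.

Proposition~\ref{ex} gives a non-constant choreographic orbit of $X_G$. It runs along a
characteristic of a hypersurface $\rho=\rho_0$, and on it
$$
\alpha(X_G)=\omega(Z,X_G)=-dG(Z)=-\rho_0f'(\rho_0)>0 .
$$
By Proposition~\ref{contact}, the map $\phi^{-\ln\rho_0}$ carries it to a
characteristic $\gamma$ of $\Sigma$ with
$$
\gamma(1)=\sigma\gamma(0),\qquad \alpha(\dot\gamma)=-f'(\rho_0)\in(0,\beta).
$$
The characteristics of $\Sigma$ are tangent to $X$, and $\alpha(X)=|X|^2>0$. After a
change of time, $\gamma$ is therefore a choreographic orbit of $X$ with
$\int_0^T|X|^2dt<\beta$.

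Now let $\beta\downarrow2\pi/n$. The lags are at most $\beta/\min_\Sigma|X|^2$, so a
subsequence of the orbits converges. Since $E_T<E<\infty$, the level $\Sigma$ contains
no fixed point of $\sigma$. Hence the limit has a positive lag and is not rigid. It
satisfies \eqref{bound}.
\end{pf}

\begin{pf}[PROOF OF THEOREM \ref{t2}]
Let $n$ be composite. For $E>\max\mathcal E_n$ the bound \eqref{bound} gives
$T_*(E)\le2\pi/(n\min_{h=E}|X|^2)$. This tends to zero by Proposition~\ref{coll},
$1^\circ$.

Let $n$ be prime, and suppose that there are choreographic orbits with $E\to\infty$ and
bounded lags. We may assume that $T$, $e^{i\theta}$ and $u(0)$ converge. The limit $w$
of $u(0)$ has a collision. By \eqref{chor} and Proposition~\ref{coll}, $2^\circ$, the
partition of the indices into groups with equal coordinates in $w$ is invariant under
$\sigma$. So all the groups have the same size, which is greater than $1$ and divides
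$n$. Thus all the coordinates coincide, which is impossible on $S$.
\end{pf}

\section{Absolute choreographies of high energy}

For three and four vortices, countably many absolute choreographies were found in
\cite{BMK1}. On the branches studied in \cite{CDG} they occur at suitable rational
values of a frequency ratio. To obtain them in our setting we must show that $\Theta$
really varies along some family.

\begin{theorem}\label{t3}
Let $E_0<E_C$ if $n$ is prime, and let $E_0$ be arbitrary if $n$ is composite. Then
there are infinitely many non-rigid absolute simple choreographies with $E>E_0$, no two
of which differ only by a similarity, a time shift and a renumbering.
\end{theorem}

We take $W=V$ and apply the minimax principle to the continuous function
$G=\nu e^{-h}$, $\nu\ge0$. For it $|w|^2G=\nu|\Delta|^{2/N}$.

\begin{proposition}\label{est}
Let $r<n$ be the least prime divisor of $n$. Then $c_r(\nu e^{-h})-2\pi r/n$ is
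positive for $\nu>0$, and it is $o(\nu)$ as $\nu\to0$.
\end{proposition}

\begin{pf}
We use Proposition~\ref{mm}, $1^\circ$. The constants $C>0$ below depend only on $n$.

Let $w=xe_r+y$ have unit norm, where $y$ is a combination of the $e_l$ with $l<r$. Two
coordinates of $p_r$ coincide, so $|\Delta(w)|\le C|y||w|^{N-1}$ at each $t$. By
H\"older's inequality,
$$
\Phi_G(w)-\frac{2\pi r}n\le-\frac{2\pi}n\|y\|^2+C\nu\|y\|^{2/N}\le C\nu^{N/(N-1)} .
$$
This is the upper bound.

For the lower bound, fix a small $\delta>0$. Let $w=x(e_r+\delta e_{r-1})+y$ have unit
norm, where $y$ is a combination of the $e_l$ with $l>r$. These curves lie in a
subspace of real codimension $d_r-2$, and
\begin{equation}\label{low}
\Phi_G(w)-\frac{2\pi r}n\ge\frac{2\pi}n\bigl(\|y\|^2-\delta^2\bigr)
+\nu\int_0^1|\Delta(w)|^{2/N}dt .
\end{equation}
If $\|y\|\ge2\delta$, the right-hand side is at least $6\pi\delta^2/n$.

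Suppose that $\|y\|\le2\delta$, so that $|x|\ge1/2$. With $\eta=e^{-2\pi it/n}$ we can
write $w_j-w_k=\eta^{r-1}P_{jk}(\eta)$, where the $P_{jk}$ are polynomials. Since
$p_{r-1}$ is a polygon, $|P_{jk}(0)|\ge\delta/C$. The first two coordinates of $p_r$
differ, and on the circle $|\eta|=1/2$ the contribution of $y$ is $O(\delta)$ by the
Cauchy--Schwarz inequality. Hence $|P_{12}|\ge1/C$ on that circle.

The mean of $\ln|P_{jk}|$ over a circle centered at $0$ does not decrease with the
radius. Over the unit circle it is therefore at least $\ln(\delta/C)$ for every pair,
and at least $-\ln C$ for the pair $(1,2)$. The function $|\Delta(w(t))|$ has period
$1$, so Jensen's inequality gives
$$
\int_0^1|\Delta(w)|^{2/N}dt\ge\delta^{2-2/N}/C .
$$
For small $\delta$, the right-hand side of \eqref{low} thus has a positive lower bound
independent of $w$ and $m$.
\end{pf}

\begin{pf}[PROOF OF THEOREM \ref{t3}]
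We may assume that $E_0>E_T$. Put $c(\nu)=c_k(\nu e^{-h})$, where $k=-1$ for prime $n$
and $k=r$ for composite $n$. This is a Lipschitz function. For prime $n$, the real
curves used in Proposition~\ref{ex} and the inequality \eqref{EC} give
$c(\nu)\le\nu e^{-E_C}$ for all $\nu$. For composite $n$ we have Proposition~\ref{est}.
In either case there is a set $\Lambda\subset(0,\infty)$ of positive measure on which
\begin{equation}\label{La}
c'(\nu)<e^{-E_0},\qquad
c(\nu)\notin\{2\pi l/n:\ n\nmid l,\ \gcd(l,n)>1\}.
\end{equation}

\emph{For each $\nu\in\Lambda$ there is a choreographic orbit of $X$ with $Te^h=\nu$
and $\Theta=c(\nu)$.} To see this, let $g_\varepsilon$ be a smooth function vanishing
near $0$, with $g_\varepsilon(x)=x$ for $x\ge\varepsilon$ and
$0\le g_\varepsilon'\le2$. The smooth functions
$G_\varepsilon=\nu g_\varepsilon(e^{-h})$ tend uniformly to $\nu e^{-h}$, and
$$
X_{G_\varepsilon}=T_\varepsilon X,\qquad
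T_\varepsilon=\nu e^{-h}g'_\varepsilon(e^{-h}).
$$
Take the orbits $u_\varepsilon$ given by Proposition~\ref{mm}, $3^\circ$, and a limit
point $w$ of $u_\varepsilon(0)$ as $\varepsilon\to0$.

If $w$ had a collision, then $T_\varepsilon$ and $G_\varepsilon$ would tend to zero on
these orbits. Proposition~\ref{coll}, $2^\circ$ would give $w=e^{ic(\nu)}\sigma w$,
contrary to \eqref{La}. So $w$ is collision-free. Then
$T_\varepsilon=G_\varepsilon=\nu e^{-h}$ near $w$, and the angle $\Theta$ of the
corresponding orbit of $X$ equals $c_k(G_\varepsilon)$. Passing to the limit proves the
claim.

The triples $(u(0),T,\Theta)$ describing choreographic orbits of $X$ form a real
analytic set. It is a countable union of analytic manifolds. By Sard's theorem, after
removing a null set from $\Lambda$, each $\nu\in\Lambda$ is a regular value of $Te^h$
on each of these manifolds. By \eqref{var}, near a regular point $\Theta$ is a smooth
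function of $Te^h$ alone, with derivative $e^{-h}$.

Countably many such neighborhoods cover all the regular points. One of them therefore
contains the orbits found above for a set of $\nu$ of positive measure. At a
non-isolated point of this set, the derivative of $\Theta$ equals $c'(\nu)$. By
\eqref{La} the corresponding orbit has $h>E_0$, and $d\Theta\ne0$ there.

We have obtained an arc of non-rigid choreographic orbits with $h>E_0$ along which
$\Theta$ is strictly monotone. The numbers $2\pi l/m$ with $\gcd(m,n)=1$ are dense. By
Proposition~\ref{abs}, $2^\circ$, absolute choreographies are dense in the arc. On a
compact piece of the arc, $T$ and $\Theta$ are bounded. A given non-rigid motion admits
only finitely many pairs $(T,\Theta)$ in a bounded set, whatever the numbering. So
infinitely many of these choreographies are distinct.
\end{pf}

\section{Relative choreographies on $\mathbb S^2$}

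Spherical choreographies of three and four vortices appear in \cite{BMK2}. Tronin
(2006 \cite{Tr}) gave further examples, some obtained by splitting symmetric static
configurations. The branches issuing from a ring are studied in \cite{GA,CDG}. Here we
prescribe both the moment and, up to a null set, the energy. The frame rotates about
$F$.

Fix $0<\mu<n$. The regular ring with moment $\mu$ has energy $E_T$. Let $E_C(\mu)$ be
the least energy of a configuration with moment $\mu$ lying on a great circle.

\begin{proposition}\label{gc}
$E_C(\mu)>E_T$.
\end{proposition}

\begin{pf}
By compactness the least energy is attained. Let $\varphi_j$ be the angles of a
minimizer, measured along the circle from $F$. Deform it by
$\dot\varphi_j=\sin\varphi_j$, and put
$$
a=\sum_j\cos\varphi_j,\qquad
U=\ln\frac{n^2-a^2}n-\frac1N\sum_{j<k}\ln M_{jk}.
$$
Initially $a=\mu$ and $U=E_C(\mu)$. We have $\dot a=-\sum\sin^2\varphi_j$ and
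$\frac d{dt}\ln M_{jk}=\cos\varphi_j+\cos\varphi_k$. Hence
$$
\dot U=2a\left(\frac{\sum\sin^2\varphi_j}{n^2-a^2}-\frac1n\right).
$$
For $n\ge3$ distinct points the cosines are not all equal, so
$\sum\sin^2\varphi_j<n-a^2/n$. Thus $\dot U<0$ while $a>0$. All the points except at
most one tend to $\varphi=\pi$, so $a$ reaches $0$. At that time Hadamard's inequality
for the Vandermonde determinant gives $\prod M_{jk}\le n^n$, that is, $U\ge E_T$.
\end{pf}

\begin{theorem}\label{t4}
On a sphere, $n$ identical vortices have a non-rigid simple relative choreography with
moment $\mu$ and energy $E$

{\rm(a)} for almost every $E\in(E_T,E_C(\mu))$, if $n$ is even or $\mu>n-2$;

{\rm(b)} for almost every $E>E_T$, if $n$ has two distinct prime divisors, or if $n$ is
composite and $\mu>n-2$.
\end{theorem}

\begin{pf}
Take $F=(0,0,\mu)$ and write $\zeta=\kappa w$, where $|w|=1$ and $\kappa^2=2(n-\mu)$.
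We first realize the reduced system, or an invariant part of it, on a space $P(V_q)$.
Up to a constant change of time, it will be the flow of $X_{-h_\mu}$, where $h_\mu$ is
the energy \eqref{E}.

\emph{Symmetric configurations.} For even $n$ in (a), take $q=2$. For $n$ with two
distinct prime divisors in (b), let $q$ be one of them. Then $K_q$ contains $k=1$ and a
multiple $l$ of the other prime with $1<l<n$. The condition $\zeta\in V_q$ is preserved
by the motion and implies $F_1=F_2=0$.

Let $h_\mu(w)$ be the energy of $\zeta=\kappa w$ if all $|\zeta_j|<2$, and put
$h_\mu=+\infty$ otherwise. A vortex approaching the south pole collides with its
symmetric images. Hence $h_\mu$ is continuous as a map from $P(V_q)$ to
$(-\infty,+\infty]$.

\emph{The case $\mu>n-2$.} Here $\kappa<2$. For $0\le\tau\le\kappa$ put
$$
Y_\tau=\Bigl\{[w]\in\mathbb{CP}^{n-1}:\ |w|=1,\quad
\sum_jw_j\sqrt{1-\tau^2|w_j|^2/4}=0\Bigr\}.
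$$
Then $Y_0=P(V)$, and by \eqref{F} the reduced phase space is $Y_\kappa$. For $\tau>0$
the equation is $F_1=F_2=0$ at $\zeta=\tau w$, where $F_3>0$. Since
$\{F_1,F_2\}\ne0$ there, the $Y_\tau$ form a smooth family of compact symplectic
submanifolds.

On the total space $\{(\tau,y):y\in Y_\tau\}$, the pullback of $\omega$ has a
one-dimensional kernel transverse to the fibers. Transport along this kernel is a
symplectomorphism $P(V)\to Y_\kappa$. The kernel is invariant under $\sigma$ and under
complex conjugation, so the transport commutes with both. It fixes each $[p_l]$, since
this point lies in every $Y_\tau$. We let $h_\mu$ be the pullback of the energy and
take $q=1$. In (b) we choose $k,l$ as in the proof of Theorem~\ref{t1}.

In both constructions $h_\mu$ is $\sigma$-invariant and smooth where it is finite. It
equals $E_T$ at the polygons and $+\infty$ at the other fixed points. For $q\le2$, real
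points correspond to configurations on a great circle, so $h_\mu\ge E_C(\mu)$ at them.
As in Proposition~\ref{abs}, a choreographic orbit with $h_\mu\ne E_T$ gives a non-rigid
simple relative choreography.

We finish with a version of the almost-existence argument \cite{HZ}. Let $J$ be the
interval in (a) or (b). Its levels contain no fixed point of $\sigma$. By compactness,
for each $L$ the set $J_L$ of energies in $J$ carrying no choreographic orbit with lag
$\le L$ is open.

Suppose that $\bigcap_LJ_L$ contains a compact set $B$ of positive measure $|B|$. Take
$L>2\pi/|B|$ and a smooth function $g$ with compact support in $J_L$, such that
$0\le g\le L$ and $g=L$ on $B$. The function
$$
G=\int_{h_\mu}^\infty g(E)\,dE
$$
satisfies the assumptions of Proposition~\ref{ex}, with $s\ge L|B|>2\pi$. Since
$X_G=g(h_\mu)X_{-h_\mu}$, we obtain a choreographic orbit with some energy $E\in J_L$
and lag $g(E)\le L$. This contradicts the definition of $J_L$.
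\end{pf}

\begin{remark}\rm
Theorem~\ref{t4} covers all moments $0<\mu<n$ unless $n$ is a power of an odd prime. For
such $n$ the range $\mu\le n-2$ is not settled by our argument.
\end{remark}

\end{document}
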